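\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand\Y{\mathbb Y}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\tQ{\widetilde Q}
\newcommand\CC{\mathcal C}
\newcommand\NN{\mathcal N}
\newcommand\PP{\mathcal P}
\newcommand\TT{\mathcal T}
\newcommand\sA{\mathcal A}
\newcommand\sT{\mathsf T}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title[The marked Thoma cone]{The marked Thoma cone and the infinite unitary groups over a finite field}
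\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuenca and Olshanski reduced the description of invariant measures for the infinite unitary groups over a finite field to a boundary problem for two graded graphs. These graphs come from Hall--Littlewood functions with a negative parameter. Families of harmonic functions on them were known, but no classification.

We map the boundary onto a marked version of the Thoma cone. Each distinct Thoma parameter carries one of two labels if its multiplicity is odd, and one of three labels if its multiplicity is even. We prove that the map is one-to-one over all points with finitely many nonzero parameters, and over all points with exponentially decaying parameters and no Plancherel component. In particular, the Plancherel measures are ergodic and are determined by their Thoma parameters. Injectivity over the points with more densely spaced parameters, and over some points with a Plancherel component, is left open.
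\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first two subsections recall where the problem comes from. The results are described in Sections \ref{sc:results} and \ref{sc:open}.

\subsection{Big groups and the Thoma cone}

The extreme characters of $S(\infty)$ and $U(\infty)$ are the boundary points of the Young graph and of the Gelfand--Tsetlin graph \cite{Tho64}, \cite{Vo76}, \cite{VK81}. Borodin and Olshanski \cite{BO13} linked the two boundaries through the Young bouquet. Its boundary is the \emph{Thoma cone}, whose points $\om=(\al,\be,\ga)$ consist of two summable nonincreasing sequences of nonnegative numbers and a number $\ga\ge0$.

The same cone appears over a finite field. Central measures on infinite unitriangular matrices correspond to harmonic functions on the Young graph with Hall--Littlewood multiplicities, see Gorin, Kerov, and Vershik \cite{GKV14}. Kerov conjectured that the extreme ones are again given by Thoma parameters \cite{Ke03}, and Matveev proved this \cite{Mat19}.

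The edges of the Young graph and of its deformations encode multiplication by the power sum $p_1$ in the algebra $\Sym$ of symmetric functions. The Vershik--Kerov ring theorem then identifies boundary points with \emph{multiplicative} functionals on $\Sym$. This is the starting point of \cite{Mat19}.

\subsection{Unitary groups over a finite field}

Let $q$ be an odd prime power and $t=q^{-1}$. Cuenca and Olshanski \cite{CO22} studied two completions, an even one and an odd one, of inductive limits of the groups $U(n,q^2)$. They identified the coadjoint-invariant Radon measures on pronilpotent matrices with the linear functionals $\psi$ on $\Sym$ such that
\begin{equation}\label{eq:problem}
\psi(p_2f)=\psi(f),\qquad (-1)^{\mathrm n(\la)}\psi\bigl(Q_\la(\,\cdot\,;-t)\bigr)\ge0 .
\end{equation}
Here $Q_\la$ is the Hall--Littlewood function and $\mathrm n(\la)=\sum(i-1)\la_i$. The diagrams of even size and of odd size form two graded graphs, one for each group. They asked for the boundaries of these graphs, that is, for the ergodic measures, and gave examples, among them two Plancherel measures. In the sequel \cite{CO26} they constructed families of solutions with infinitely many parameters and an analog of Kerov's mixing construction.

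The difficulty is that extreme solutions of \eqref{eq:problem} need not be multiplicative. The ring theorem controls $p_2,p_4,\dots$ and says nothing about $p_1,p_3,\dots$. At $t=0$ the odd power sums do hide further parameters. The graph then splits into copies of $\Y\times\Y$, indexed by $2$-cores, and each copy has two independent parameters $\ga$.

\subsection{What the boundary looks like}\label{sc:results}

Call a maximal group of equal nonzero $\al_i$, or of equal nonzero $\be_j$, a \emph{cluster}. Our main result, Theorem \ref{thm:main}, says the following for each of the two graphs.

(a) Every boundary point has Thoma parameters $\om$ and a \emph{marking}. The marking gives each cluster of odd size one of two labels, and each cluster of even size one of three labels. Every marked point occurs.

(b) A marked point comes from exactly one boundary point if it is \emph{tame} (Definition \ref{def:tame}). This includes the following cases:
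\begin{itemize}
\item finitely many $\al_i,\be_j$ are nonzero, and $\ga$ is arbitrary;
\item $\al_i$ and $\be_j$ decay exponentially, and $\ga=0$.
\end{itemize}
The boundary point is then given by an explicit formula, or by a limit of such formulas.

(c) In particular, if $\om$ has $A$ odd and $B$ even clusters, then there are exactly $2^A3^B$ ergodic measures with parameters $\om$. For $\al=\be=0$ there is one, the Plancherel measure.

So the picture for $t>0$ is much more rigid than for $t=0$. The two parameters $\ga$ merge into one, only two $2$-cores survive, and the number of labels of a cluster does not grow with its size.

\subsection{What is not proved}\label{sc:open}

This is not yet a complete solution of the problem of \cite{CO22}. Statement (a) holds without restrictions, but we do not prove uniqueness over the points that are not tame. Examples are $\al_i=i^{-2}$, or $\ga>0$ together with infinitely many distinct simple $\al_i$. We expect uniqueness there too.

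\subsection{The method}

We take two facts from the literature: Matveev's theorem, and the positivity of the Hermitian Hall module (Hironaka \cite{Hir99}, Shen and Van Peski \cite{SVP25}). Together they produce $\om$.

In Section \ref{sect:lines} we remove the clusters one at a time. Removing a pole while keeping positivity is an idea of Aissen, Schoenberg, and Whitney \cite{ASW52}, also used in \cite{Mat19}. Our operators are parity components of vertex operators of Jing's type \cite{Jin91}. Parity labels for finitely many rows are familiar from the spherical functions of \cite{Hir99}. The shifts $\NN$ and $\PP$ below are instances of mixing in the sense of \cite{CO26}.

The hardest step is to remove $\ga$, in Section \ref{sect:gamma}. There we pair $\psi$ with $N$ copies of the variables $\pm\sqrt u$, where $N\sim\eps u$. This is the scaling in which \cite{BO13} degenerates the Gelfand--Tsetlin graph to the Young bouquet. We show that the resulting random diagram has $2N$ long rows, which is false at $t=0$. Cutting off these rows lowers $\ga$ by a fixed fraction and preserves positivity.

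\section{The graphs and their Thoma parameters}

\subsection{Harmonic functionals}

Put $T=-t$. The symbols $c,C$ denote positive constants, which may depend on $t$. Let $P_\la$ and $Q_\la=b_\la P_\la$ be the Hall--Littlewood functions with parameter $T$ \cite[Ch.~III]{Ma95}. Write $c_j(\la)$ for the length of the $j$th column, and $m_j=c_j-c_{j+1}$. Then $b_\la=\prod_j(T;T)_{m_j}$, and $c\le(T;T)_m\le C$ for all $m$. We use the scalar product with $\langle Q_\la,Q_\la\rangle=b_\la$.

Set $\tQ_\la=(-1)^{\mathrm n(\la)}Q_\la$. The coefficients of $f$ in the two bases are $[Q_\la]f$ and $[\tQ_\la]f$. For a functional $\psi$ we write $\psi(\la)=\psi(\tQ_\la)$.

\begin{definition}
A functional $\psi$ is \emph{harmonic of mass} $\de\ge0$ if $\psi(\la)\ge0$ for all $\la$ and $\psi(p_2f)=\de\psi(f)$ for all $f$. It is \emph{extreme} if it spans an extreme ray of the cone of such functionals.
\end{definition}

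The dilation $\psi(\la)\mapsto s^{|\la|/2}\psi(\la)$ multiplies the mass by $s$, so positive masses are all equivalent to \eqref{eq:problem}. A harmonic functional is the sum of an even and an odd one. The \emph{root} $o$ is $\varnothing$ in the even case and $(1)$ in the odd case. We call $\psi$ \emph{normalized} if it has pure parity and $\psi(o)=1$. Let $\mathbf 1_o$ be the normalized functional that vanishes off $o$.

We need the series
\begin{align*}
\Ga^+(w)&=\prod_i\frac{1-Twx_i}{1-wx_i},&\Ga^-(w)&=\prod_i(1+wx_i),\\
G^+(u)&=\prod_i\frac{1-t^2ux_i^2}{1-ux_i^2},& G^-(u)&=\prod_i(1+ux_i^2).
\end{align*}
Write $G^\pm(u)=\sum G^\pm_ru^r$, and put $k^\pm(\mu,\la)=[\tQ_\la]\,G^\pm(1)\tQ_\mu$. Since $G_1^+=(1-t^2)p_2$, the numbers $k^+(\mu,\la)$ with $|\la/\mu|=2$ are the edge weights of the graphs, up to a common factor.

The Pieri rule \cite[III.5]{Ma95} reads
\begin{equation}\label{eq:pieri}
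\Ga^+(w)Q_\mu=\sum_\la w^{|\la/\mu|}\prod_j\bigl(1-T^{m_j(\mu)}\bigr)\,Q_\la .
\end{equation}
The sum is over horizontal strips $\la/\mu$. The product is over those $j\ge1$ for which column $j+1$ is raised and column $j$ is not.

\begin{theorem}[\cite{SVP25}; see also \cite{Hir99}, \cite{CO26}]\label{thm:svp}
For all $\kappa$ and $\mu$, the function $P_\kappa(x_1^2,x_2^2,\dots;t^2)\,\tQ_\mu$ is a nonnegative combination of the $\tQ_\la$.
\end{theorem}

Up to positive factors, the coefficients count isotropic submodules of finite Hermitian modules. In particular, $k^\pm\ge0$.

\subsection{Strips}

Let $\mu\subseteq\la$ with $|\la/\mu|$ even, and put $h_j=c_j(\la)-c_j(\mu)$. Call $j$ an \emph{odd cut} if $h_1+\dots+h_j$ is odd. The \emph{cost} $\|\la/\mu\|$ is the sum of $m_j(\mu)$ over the odd cuts. We call $\la/\mu$ a \emph{strip} if all $h_j\le2$ and every maximal run of consecutive columns with $h_j=1$ has even length.

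\begin{lemma}\label{lem:strip}
The number $k^+(\mu,\la)$ vanishes unless $\la/\mu$ is a strip. For a strip,
$$
c^{|\la/\mu|}\,t^{\|\la/\mu\|}\le k^+(\mu,\la)\le C^{|\la/\mu|}\,t^{\|\la/\mu\|}.
$$
If $h_j=0$ and $\rho$ is obtained from $\mu$ by adding the boxes to the right of column $j$, then $k^+(\mu,\la)=k^+(\mu,\rho)\,k^+(\rho,\la)$.
\end{lemma}

\begin{proof}
We have $G^+(1)=\Ga^+(1)\Ga^+(-1)$. Apply \eqref{eq:pieri} twice. For every column with $h_j=1$ we sum over the step at which it is raised.

Unless $h_j=h_{j+1}=1$, the Pieri factors between columns $j$ and $j+1$ do not depend on these choices. Their product is $1$, or $1-T^{m_j}$, or $(1-T^{m_j})(1-T^{m_j-1})$, and it is positive. If $h_j=h_{j+1}=1$, the factors form the matrix
$$
A_j=\begin{pmatrix}1&1-T^{m_j+1}\\1-T^{m_j}&1\end{pmatrix}.
$$
Put $Z=\operatorname{diag}(1,-1)$, $v=(1,1)^\top$, $v'=(T,1)^\top$. A run of ones contributes $v^\top ZA_jZA_{j+1}\cdots Zv$. We have
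$$
ZA_jZv=T^{m_j}v',\quad A_jv'=(1+T-T^{m_j+1})v,\quad v^\top Zv=0,\quad v^\top v'=1-t.
$$
So an odd run contributes zero. An even run contributes $1-t$, a factor $T^{m_j}$ for each of its odd cuts, and a factor $1+T-T^{m_j+1}\in[1-t-t^2,1]$ for each of its other inner cuts. Finally, a column with $h_j=2$ contributes $-1$. All the signs are cancelled by $(-1)^{\mathrm n(\la)-\mathrm n(\mu)}$. The last claim follows from this product formula.
\end{proof}

Thus an edge either adds two boxes to one column, with weight at least $c$, or adds one box to each of the columns $j,j+1$, with weight at least $ct^{m_j}$.

\begin{lemma}\label{lem:line}
If $\la/\mu$ has even size and lies in one row, then $k^+(\mu,\la)\ge c$. If it lies in one column, then $k^-(\mu,\la)\ge c$.
\end{lemma}

\begin{proof}
For a row, all $m_j$ inside the run vanish, and the product formula applies. For a column, discard the diagrams in which another column is raised. Then $\Ga^+(w)$ acts as $1+wS$, where $S$ raises the given column with the weight in \eqref{eq:pieri}. Hence $G^-(u)$ acts as $\sum_r(-uS^2)^r/(t^2;t^2)_r$. The entries of $S^{2r}$ are products of factors $1-T^m$ with distinct $m\ge1$.
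\end{proof}

\begin{lemma}\label{lem:reach}
For every $\mu$ there is $\kappa\subseteq\mu$ with $2|\kappa|\ge|\mu|-2\mu_1-1$ and
$$
[\tQ_\mu]\,p_2^{\lfloor|\mu|/2\rfloor}\tQ_o\ge c^{|\mu|}\dim\kappa .
$$
Here $o$ is the root of the same parity as $\mu$, and $\dim\kappa$ is the number of standard tableaux.
\end{lemma}

\begin{proof}
Go through the columns $j\ge2$ from right to left. If column $j$ currently has odd length, remove one box from it and one from column $j-1$. These steps reverse a path of weight at least $c^{\mu_1}t^{c_1(\mu)+\mu_1}$. In the resulting diagram all columns but the first are even. Halve the columns, rounding down, to get $\kappa$. Each standard tableau of shape $\kappa$ gives a path of vertical dominoes from $o$.
\end{proof}

Hence a harmonic functional of mass $0$ is supported on the roots. The normalized functionals of bounded mass form a compact set. By Choquet's theorem, every harmonic functional is a mixture of extreme ones.

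\subsection{The Thoma cone}

For $\om=(\al,\be,\ga)$ define a homomorphism $\theta_\om$ on $\mathbb R[p_2,p_4,\dots]$ by
$$
\theta_\om(p_{2k})=\sum_i\al_i^k+\frac{(-1)^{k-1}}{1-t^{2k}}\sum_j\be_j^k+\ga\,\mathbf 1_{k=1}.
$$
Then
\begin{equation}\label{eq:gen}
\begin{aligned}
\theta_\om(G^+(u))&=e^{(1-t^2)\ga u}\prod_i\frac{1-t^2\al_iu}{1-\al_iu}\prod_j(1+\be_ju),\\
\theta_\om(G^-(u))&=e^{\ga u}\prod_i(1+\al_iu)\prod_j\frac1{(\be_ju;t^2)_\infty}.
\end{aligned}
\end{equation}
Matveev's theorem \cite{Mat19} says that the $\theta_\om$ are exactly the homomorphisms that are nonnegative on all $P_\kappa(x^2;t^2)$.

Let $\CC(\om)$ be the cone of functionals with $\psi(\la)\ge0$ and $\psi(p_{2k}f)=\theta_\om(p_{2k})\psi(f)$ for all $k$ and $f$.

\begin{proposition}\label{prop:omega}
Every extreme harmonic functional lies in a unique $\CC(\om)$. Each $\CC(\om)$ is a face of the cone of harmonic functionals of mass $\theta_\om(p_2)$.
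\end{proposition}

\begin{proof}
This is the argument of the ring theorem. The function $p_2^n$ is a positive combination of the $P_\kappa(x^2;t^2)$ with $|\kappa|=n$. By Theorem \ref{thm:svp}, $f\mapsto\psi(P_\kappa(x^2;t^2)f)$ is harmonic and at most $C\psi$. For extreme $\psi$ it is therefore a nonnegative multiple of $\psi$, and Matveev's theorem applies. If $\psi\in\CC(\om)$ is a mixture of extreme functionals with random parameters $\om'$, then each $\theta_{\om'}(p_{2k})$ has variance zero. So $\om'=\om$.
\end{proof}

\subsection{Growth of harmonic functionals}

\begin{lemma}\label{lem:growth}
Let $\psi\in\CC(\om)$ be normalized, with mass at most $D$. If $\al_1,\be_1\le a'<a$, then
$$
\psi(\la)\le C(a,a',D)\,a^{|\la|/2}.
$$
For diagrams with a bounded number of rows the condition on $\be_1$ may be dropped. For diagrams with a bounded number of columns the condition on $\al_1$ may be dropped.
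\end{lemma}

\begin{proof}
By \eqref{eq:gen}, $\theta_\om(G_r^\pm)\le Ca^r$. By Lemma \ref{lem:line}, lengthening one row or column by $2r$ multiplies $\psi$ by at most $Ca^r$. For a row this uses only the condition on $\al_1$, and for a column only that on $\be_1$.

Fix $d$. Shorten the first $d$ rows and the first $d$ columns of $\la$ by even amounts, as far as possible, but not below $d$. We get a diagram $\mu$ with $\mu_1,c_1(\mu)\le|\mu|/d+2d$. Restoring these rows and columns, longest first, gives $\psi(\la)\le C^{2d}a^{|\la/\mu|/2}\psi(\mu)$. If $\la$ has at most $d$ rows, only rows need shortening and $|\mu|$ is bounded. The same holds for columns. This proves the last two claims.

In general, take $\kappa$ from Lemma \ref{lem:reach}. If $d$ is large and $|\mu|\ge Cd^2$, then $|\kappa|\ge|\mu|/4$ and all hooks of $\kappa$ are at most $3|\mu|/d$. The hook formula gives $\dim\kappa\ge(d/36)^{|\mu|/4}$. So $\psi(\mu)\le C(D)^{|\mu|}d^{-|\mu|/4}$, and we choose $d$ to make this at most $a^{|\mu|/2}$.
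\end{proof}

\section{Rows, columns, and markings}\label{sect:lines}

\subsection{Long lines}

We treat rows and columns together and call them \emph{lines}. For rows, $\Ga,G,k$ carry the sign $+$, and the \emph{line parameters} are the $\al_i$. For columns they carry the sign $-$, and the line parameters are the $\be_j$. The diagram $(n,\nu)$ has first line $n$, followed by the lines of $\nu$.

For complex $y$ define a specialization $\xi_y$, and a function $R$ with $\xi_y(\Ga(w))=R(yw)$, by
\begin{align*}
\xi_y(p_k)&=y^k,&R(s)&=\frac{1-Ts}{1-s}&&\text{for rows},\\
\xi_y(p_k)&=\frac{(-1)^{k-1}y^k}{1-T^k},&R(s)&=\frac1{(s;T)_\infty}&&\text{for columns}.
\end{align*}
In the disc $|s|<q$ the only singularity of $R$ is a simple pole at $1$. For a specialization $\xi$, let $g[\xi]$ be the result of substituting $p_k+\xi(p_k)$ for $p_k$ in $g$. The map $g\mapsto g[\xi_y]$ is adjoint to multiplication by $\Ga(y)$.

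Given $a>0$, put $y=\sqrt a$ for rows and $y=i\sqrt a$ for columns, and put $z=1/y$. Then $G(1/a)=\Ga(z)\Ga(-z)$. On even power sums, $\xi_{\pm y}$ is the contribution of one line parameter $a$ to $\theta_\om$.

Let $n$ be large. By \eqref{eq:pieri}, in each fixed degree $\Ga^+(w)$ acts on $Q_{(n,\mu)}$ as the product of its action on $Q_\mu$ and of $\xi_S(\Ga^+(w))$, where $S$ increases $n$ by one. This is exact for rows and holds up to $O(t^n)$ for columns. The coefficients of $\Ga^+$ generate $\Sym$, so for all $g$
\begin{equation}\label{eq:decouple}
[Q_{(n+j,\nu)}]\,g\,Q_{(n,\mu)}=[y^jQ_\nu]\,g[\xi_y]\,Q_\mu+O(t^n).
\end{equation}

For rows there is an exact formula in any number of variables. If $x=(x_1,\dots,x_n)$ and $\rho$ has $n$ rows, with $\rho_n>\deg g$, then
\begin{equation}\label{eq:factor}
[Q_{(\rho,\nu)}]\,g\prod_i\Ga^+(x_i)=P_\rho(x)\cdot[Q_\nu]\,g\Bigl[\sum_i\xi_{1/x_i}\Bigr].
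\end{equation}
Both sides vanish unless $|\nu|\le\deg g$. In that case, expand the symmetrization formula \cite[III.2]{Ma95} for $P_{(\rho,\nu)}(x,Y)$ in powers of $Y$. In degrees below $\rho_n$, only the terms that assign $\rho$ to the variables $x$ contribute. Their sum is $P_\rho(x)P_\nu(Y)\prod\frac{x_i-TY_j}{x_i-Y_j}$, which gives \eqref{eq:factor}.

\begin{lemma}\label{lem:long}
Let $g$ be homogeneous. The function $g\,G(1/a)$ involves only diagrams $\la=(n_1,n_2,\nu)$ with $|\nu|\le\deg g$, and its coefficients are $O(|z|^{|\la|})$. Moreover:

{\rm(i)} as $n\to\infty$ with $n+|\nu|\equiv\deg g\pmod2$,
$$
z^{-n}[Q_{(n,\nu)}]\,g\,G(1/a)\longrightarrow c\,[Q_\nu]\,g[\xi_y]\Ga(-z);
$$

{\rm(ii)} uniformly in $n_1\ge n_2$, and up to an error $O(t^{n_2}|z|^{n_1+n_2})$,
$$
[Q_{(n_1,n_2,\nu)}]\,g\,G(1/a)=[Q_{(n_1,n_2)}]G(1/a)\cdot[Q_\nu]\,g[\xi_y+\xi_{-y}].
$$
\end{lemma}

\begin{proof}
The series $G(1/a)$ involves only two-line diagrams with $n_1\equiv n_2\pmod 2$. Their coefficients are $(-1)^{n_2}z^{n_1+n_2}$ times a positive number. For rows the coefficient is $P_{(n_1,n_2)}(z,-z)$, and this number is $1-t$, or $1$ if $n_1=n_2$. For columns the number is
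$$
\frac1{(t^2;t^2)_{(n_1-n_2)/2}\,(T;T)_{n_2}},
$$
by the Pieri rule for $e_r$ and Gauss's formula for the alternating sum of $T$-binomial coefficients. This gives the first assertions, and (i) for $g=1$. The general case of (i) follows from \eqref{eq:decouple}.

For rows, (ii) is \eqref{eq:factor}. For columns, \eqref{eq:pieri} shows that up to $O(t^{n_2})$ the series $\Ga^+(w)$ acts separately on $\nu$ and on $(n_1,n_2)$. The second action is
$$
1+w\bigl(S_1+(1-T^{n_1-n_2})S_2\bigr)+w^2S_1S_2,
$$
where $S_i$ increases $n_i$. Apply it to the vector with coordinates $(-1)^{n_2}z^{n_1+n_2}/(t^2;t^2)_{(n_1-n_2)/2}$. The two terms linear in $w$ cancel, and the vector is multiplied by $1-w^2y^2=(\xi_y+\xi_{-y})(\Ga^+(w))$. This proves (ii).
\end{proof}

\subsection{The operators}

For a functional $\Phi$ define
\begin{gather*}
(\NN_a\Phi)(g)=\Phi\bigl(g[\xi_y+\xi_{-y}]\bigr),\qquad
(\PP_\ga\Phi)(g)=\Phi\bigl(g|_{p_2\to p_2+\ga}\bigr),\\
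(\sT_y\Phi)(g)=\Phi\bigl(g[\xi_y]\,\Ga(-1/y)\bigr).
\end{gather*}
The first two operators are invertible. They are adjoint versions of multiplication by $G(a)$ and by an exponential of $p_2$. Hence for $a,\ga>0$ their matrices in the basis $\tQ_\la$ are nonnegative. The operator $\NN_a$ adds two line parameters $a$ to $\om$, and $\PP_\ga$ adds $\ga$.

The operator $\sT_y$ has the matrix $[\tQ_\nu]\,\tQ_\mu[\xi_y]\Ga(-1/y)$. By Lemma \ref{lem:long}(i), its entries are limits of the nonnegative numbers $k(\mu,(n,\nu))$, multiplied by $c\,a^{(|\mu|-|\nu|)/2}$ and by a phase. The phase depends only on the parities of $|\mu|$ and $|\nu|$.

For $e\in\{0,1\}$, let $\TT_a^e$ be the matrix of absolute values of the entries with $|\mu|-|\nu|\equiv e\pmod 2$, extended by zero. On functionals of pure parity,
\begin{equation}\label{eq:Te}
\TT^e_a=\mathrm{const}\cdot\bigl(\sT_y+(-1)^e\sT_{-y}\bigr).
\end{equation}
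If $\Phi\in\CC(\om)$ and $\TT_a^e\Phi$ is finite, then $\TT_a^e\Phi\in\CC(\om')$, where $\om'$ has one more line parameter $a$. We drop the index $a$ when it is clear.

We record two lower bounds. By Lemma \ref{lem:line}, $k((n,\nu),(n',\nu))\ge c$ whenever $n'-n\ge0$ is even. Letting $n'\to\infty$ gives
\begin{equation}\label{eq:low1}
(\TT^e\Phi)(n,\nu)\ge c\,a^{n/2}\,\Phi(\nu),\qquad n\equiv e\pmod2 .
\end{equation}
In particular, $\TT^e\Phi\ne0$ when $\Phi\ne0$. Next, by \eqref{eq:decouple} the coefficient of $Q_{(n,\mu)}$ in $Q_\mu[\xi_y]\Ga(-z)$ is asymptotic to $c(-z)^n$. Hence
\begin{equation}\label{eq:low2}
(\TT^e\Phi)(\mu)\ge c\sum_{n\equiv e,\ n\ge n_0(\mu)}a^{-n/2}\,\Phi(n,\mu).
\end{equation}

\subsection{Removing a cluster}

\begin{theorem}\label{thm:cluster}
Let $a>0$ be the largest line parameter of $\om$, and let $s$ be its multiplicity. Let $\om^{(j)}$ be $\om$ with $j$ copies of $a$ deleted. Then
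$$
\CC(\om)=\begin{cases}
\TT^0\CC(\om^{(1)})\oplus\TT^1\CC(\om^{(1)}),&s=1,\\
\NN\CC(\om^{(2)})\oplus\TT^1\TT^0\CC(\om^{(2)})\oplus\TT^0\TT^1\CC(\om^{(2)}),&s=2,\\
\NN\CC(\om^{(2)}),&s\ge3.
\end{cases}
$$
The operators shown are finite and injective on these cones, and the sums are direct.
\end{theorem}

\begin{proof}
\emph{Step 1: finiteness and independence.} Let all line parameters of $\Phi$ be less than $a$. By Lemma \ref{lem:growth}, the series $\Phi(g\,\Ga(w_1)\Ga(w_2)\Ga(w_3))$ converges absolutely in a polydisc of radius greater than $|z|$. So $\TT^e\Phi$ is finite, and
\begin{equation}\label{eq:pole}
(\sT_y\Phi)(g\,\Ga(w))=R(yw)\,\Phi\bigl(g[\xi_y]\,\Ga(w)\Ga(-z)\bigr).
\end{equation}
This function of $w$ is regular at $-z$. Its residue at $z$ is a nonzero multiple of $\Phi(g[\xi_y])$, because $\Ga(z)\Ga(-z)=G(1/a)$ acts by a positive scalar.

Suppose that $\TT^0\Phi_0+\TT^1\Phi_1$ has pure parity. By \eqref{eq:Te}, the residue at $z$ recovers a combination of $\Phi_0$ and $\Phi_1$ with nonzero coefficients. These two functionals have opposite parities, so both are recovered. This settles independence for $s=1$.

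For $s=2$, first take $a_1>a_2=a$, with the corresponding $y_1,y_2$. Then
\begin{equation}\label{eq:two}
(\sT_{y_1}\sT_{y_2}\Phi)(g)=R(-y_2/y_1)\,\Phi\bigl(g[\xi_{y_1}+\xi_{y_2}]\,\Ga(-1/y_1)\Ga(-1/y_2)\bigr).
\end{equation}
The second factor is holomorphic and symmetric in $y_1,y_2$. By \eqref{eq:Te}, $\TT^{e_1}_{a_1}\TT^{e_2}_{a}\Phi$ is a signed sum of four such terms. Two of them have a pole at $a_1=a$, and these poles cancel if $e_1\ne e_2$. By monotone convergence as $a_1\downarrow a$, the functionals $\TT^1\TT^0\Phi$ and $\TT^0\TT^1\Phi$ are finite.

Replace $g$ by $g\,\Ga(w)$ and multiply by $(1-y_1^2w^2)(1-y_2^2w^2)$. For $e_1\ne e_2$ the result is holomorphic near $a_1=a$, $w=z$. Put $\Phi'=\TT_a^{e_2}\Phi$ and evaluate at $w=1/y_1$ as in \eqref{eq:pole}. We get a nonzero constant times
$$
(1-a/a_1)\,\theta_{\om^{(1)}}(G(1/a_1))\,\Phi'(g[\xi_{y_1}]).
$$
As $a_1\downarrow a$ this tends to a nonzero multiple of $\Phi'(g[\xi_y])$. So the coefficient of the double pole of $(\TT^{e_1}\Phi')(g\,\Ga(w))$ at $w=z$ recovers $\Phi'$. For $\NN\Phi$ this pole is at most simple. As before, parity separates the two summands with double poles. The case $s=1$ and the invertibility of $\NN$ then give independence for $s=2$.

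\emph{Step 2: a dichotomy.} Let $\psi\in\CC(\om)$ be extreme. We show that $\psi=\TT^e\Phi$ with $\Phi\in\CC(\om^{(1)})$ extreme, or $\psi\in\NN\CC(\om^{(2)})$.

Let $a_1\downarrow a$. Then $\Pi=\theta_\om(G(1/a_1))\to\infty$, and for all $g$
\begin{equation}\label{eq:cauchy}
\psi(g)=\Pi^{-1}\psi\bigl(g\,G(1/a_1)\bigr).
\end{equation}
By Lemma \ref{lem:line}, for every diagram $(n_0,\nu)$,
\begin{equation}\label{eq:abel}
\sum_{r\ge0}a_1^{-r}\,\psi(n_0+2r,\nu)\le C\,\Pi\,\psi(n_0,\nu).
\end{equation}
So along a subsequence all the limits
$$
\Phi(\nu)=\lim\Pi^{-1}\sum_na_1^{-n/2}\,\psi(n,\nu)
$$
exist. Finitely many terms of the sum do not affect the limit. Applying \eqref{eq:decouple} to $g=p_{2k}$ therefore shows that $\Phi\in\CC(\om^{(1)})$.

Suppose $\Phi\ne0$. Take $g=\tQ_\mu$ in \eqref{eq:cauchy}. By Lemma \ref{lem:long}(i) and Fatou's lemma, $\psi\ge c\,\TT^e\Phi_1$, where $\Phi_1$ is a nonzero parity component of $\Phi$ and $e$ is chosen to give the parity of $\psi$. The right side is a nonzero element of $\CC(\om)$, so it is proportional to $\psi$. Decomposing $\Phi_1$, we may take it extreme.

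Suppose $\Phi=0$. In \eqref{eq:cauchy} take $g=\tQ_\mu[-\xi_{y_1}-\xi_{-y_1}]$, and expand in diagrams $(n_1,n_2,\nu)$. For fixed $D$, the terms with $n_2\le D$ tend to zero because $\Phi=0$. For $n_2>D$, the main terms in Lemma \ref{lem:long}(ii) are nonnegative. By \eqref{eq:abel}, the error terms contribute at most
$$
C\sum_{|\nu|\le|\mu|}\ \sum_{n>D}t^na^{-n}\bigl(\psi(n,n,\nu)+\psi(n+1,n,\nu)\bigr).
$$
By Lemma \ref{lem:growth} this tends to zero as $D\to\infty$. Hence $(\NN^{-1}\psi)(\mu)\ge0$ for all $\mu$.

If $s=1$, this is impossible. Indeed, $G(u)$ would act on $\NN^{-1}\psi$ by a power series with nonnegative coefficients that converges beyond $u=1/a$ and vanishes there. If $s\ge2$, we get $\NN^{-1}\psi\in\CC(\om^{(2)})$.

\emph{Step 3: the remaining products diverge.} The case $s=1$ is now proved. For $s=2$ it remains to exclude $\psi=\TT^e\TT^e\Phi$. This functional is infinite, by \eqref{eq:low1} and \eqref{eq:low2}.

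For $s\ge3$ we use induction on $s$. We must show that $\TT^0\Phi$ and $\TT^1\Phi$ are infinite for extreme $\Phi\in\CC(\om^{(1)})$. By \eqref{eq:low2} it suffices to find, for each parity of $n$, a diagram $\mu$ for which $\sum a^{-n/2}\Phi(n,\mu)=\infty$. There are two cases. In both, $\nu$ is the root of a nonzero functional $\Phi_2$.

Let $\Phi=\NN\Phi_2$. By adjointness and Lemma \ref{lem:long}(ii), $\Phi(n,n',\nu)\ge c\,a^{(n+n')/2}$ for large $n\ge n'$ of equal parity. Take $\mu=(n',\nu)$ with $n'$ of either parity.

Let $s=3$ and $\Phi=\TT^e\TT^{1-e}\Phi_2$. By \eqref{eq:low1}, the same bound holds for $n\equiv e$ and $n'\not\equiv e$. This handles $n\equiv e$. Now let $n\not\equiv e$. The graph has an edge from $(n,n-1,\nu)$ to $(n+1,n,\nu)$ of weight at least $ct$. So $\Phi(n,n-1,\nu)\ge c\,a^n$. Fix $n_0\equiv e$ and put $2r=n-1-n_0$. Lemma \ref{lem:line} gives
$$
\theta_{\om^{(1)}}(G_r)\,\Phi(n,n_0,\nu)\ge c\,\Phi(n,n-1,\nu).
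$$
The pole of $\theta_{\om^{(1)}}(G(u))$ at $1/a$ is double, so $\theta_{\om^{(1)}}(G_r)\le Cra^r$. Hence $\Phi(n,n_0,\nu)\ge c\,a^{n/2}/n$, and the series diverges.

So every extreme functional lies in one of the listed summands. Every element of $\CC(\om)$ is a mixture of extreme ones, and the theorem follows.
\end{proof}

\subsection{The marked Thoma cone}

List the clusters of $\om$ by decreasing value. If a cluster of $\al$ and a cluster of $\be$ have the same value, put the former first.

\begin{definition}
A \emph{marking} of $\om$ assigns to the $i$th cluster an operator $\sA_i$ from the list
\begin{align*}
&\NN^r\TT^0,\quad\NN^r\TT^1&&\text{if the cluster has size $2r+1$},\\
&\NN^r,\quad\NN^{r-1}\TT^1\TT^0,\quad\NN^{r-1}\TT^0\TT^1&&\text{if the cluster has size $2r$}.
\end{align*}
A \emph{marked point} consists of $\om$, a marking, and a parity.
\end{definition}

By Proposition \ref{prop:omega} and Theorem \ref{thm:cluster}, an extreme $\psi$ determines a unique marked point such that
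\begin{equation}\label{eq:peel}
\psi=\sA_1\cdots\sA_N\,\psi_N\qquad\text{for all }N.
\end{equation}
Here $N$ does not exceed the number of clusters, and $\psi_N$ is extreme with the first $N$ clusters deleted from $\om$. The marked point determines the root $o_N$ of $\psi_N$.

\begin{definition}\label{def:tame}
In each cluster keep as many parameters as there are factors $\TT$ in its operator. Call the resulting sequences $\al^\flat,\be^\flat$, and let $(a_i)$ be their union. The marked point is \emph{tame} if
\begin{equation}\label{eq:sparse}
\liminf_{s\to0}\sum_i\min(a_i/s,\,s/a_i)<\infty,
\end{equation}
and either $\ga=0$ or $\al^\flat$ is finite.
\end{definition}

Condition \eqref{eq:sparse} holds for finite sequences. It also holds if $a_i\le Ce^{-ci}$, since the average of the sum over $\log s\in[-2L,-L]$ then stays bounded as $L\to\infty$.

\begin{theorem}\label{thm:main}
The map from extreme rays of harmonic functionals to marked points is onto. Over every tame marked point there is exactly one extreme ray. Its normalized generator is the limit, as $N\to\infty$, of the normalized functionals
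\begin{equation}\label{eq:formula}
\sA_1\cdots\sA_N\,\PP_\ga\mathbf 1_{o_N}.
\end{equation}
If there are finitely many clusters, take $N$ equal to their number.
\end{theorem}

The boundaries of the two graphs are obtained by restricting to $\theta_\om(p_2)=1$. The theorem is proved in Section \ref{sect:proof}.

\begin{example}
Let $\be=0$, $\ga=0$, and $\al=(y_1^2>\dots>y_N^2)$ with $y_i>0$. Take the marking $(\TT^{e_i})$ and $o_N=\varnothing$. Iterating \eqref{eq:two} shows that $\psi(f)$ is proportional to
$$
\sum_{\sigma\in\{\pm1\}^N}\ \prod_i\sigma_i^{e_i}\prod_{i<j}\frac{y_i-t\sigma_i\sigma_jy_j}{y_i+\sigma_i\sigma_jy_j}\;f(\sigma_1y_1,\dots,\sigma_Ny_N).
$$
\end{example}

\section{The Plancherel parameter}\label{sect:gamma}

In this section $G=G^+$ and $k=k^+$.

\subsection{Chains of strips}

Call $\la/\mu$ \emph{balanced} if every maximal run of consecutive columns with $h_j>0$ contains an even number of boxes. The \emph{weight} of a chain of strips is the product of their numbers $k$.

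\begin{lemma}\label{lem:chain}
Fix $H$. The constants below may depend on $H$.

{\rm(i)} If $\la$ is reached from $\mu$ by $H$ strips, then $\la/\mu$ is balanced. The total weight of all such chains is at most $C^{|\la/\mu|}t^{\|\la/\mu\|}$.

{\rm(ii)} If $\la/\mu$ is balanced and all $h_j\le H$, then some chain of $2H$ strips, possibly empty ones, leads from $\mu$ to $\la$ with weight at least $c^{|\la/\mu|}t^{\|\la/\mu\|}$.
\end{lemma}

\begin{proof}
Along the chains considered, each $m_j$ changes by a bounded amount. This alters costs by $O(|\la/\mu|)$.

(i) Each odd cut of $\la/\mu$ is an odd cut of at least one strip. There are at most $C^{|\la/\mu|}$ chains. Apply Lemma \ref{lem:strip}.

(ii) We use repeatedly that $m_j(\mu)\ge h_{j+1}-h_j$.

Let $H\le2$. The nonzero $h_j$ split into single entries $2$ and blocks $(1,2,\dots,2,1)$, where all cuts inside a block are odd and all other cuts are even. In the first strip, treat each block as follows. Skip its first column, and raise the following columns by one, taking the largest possible even number of them within the block. The result is a diagram, because $m_j\ge1$ between the initial $1$ and a following $2$. What remains is a strip. Every odd cut is used exactly once.

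Let $H\ge3$. Consider the maximal intervals of columns in which $h_j\ge H-1$ and all inner $m_j$ are at most $1$. Take each such interval that contains a column with $h_j=H$, and raise all its columns by one. If its length is odd, raise the first column with $h_j=H$ once more.

The result is a diagram. Indeed, the gap $m_j$ just before the interval is at least $1$, and it is at least $2$ if the interval begins with $h=H$. If the first column with $h=H$ comes later, the gap just before it is at least $1$. The added shape is balanced and has at most two boxes in a column, and $m_j\le1$ at its odd cuts. So it takes two strips, of weight at least $c^{|\la/\mu|}$. The remaining shape occupies the same columns as $\la/\mu$, is balanced, and has all $h_j\le H-1$. Its cost exceeds $\|\la/\mu\|$ by at most $O(|\la/\mu|)$. Now use induction on $H$.
\end{proof}

\subsection{Test vectors}

For $u_1,\dots,u_N>0$ put $V=\prod G(u_i)$ and $n=2N$. Then $V(\la):=[\tQ_\la]V$ is nonnegative and is supported on diagrams with at most $n$ rows. Define $g_r$ by
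$$
\sum_rg_rs^r=\prod_i\Bigl(\frac{1-t^2s/u_i}{1-s/u_i}\Bigr)^2.
$$

\begin{lemma}\label{lem:inside}
If $\rho$ has at most $n$ rows, then
$$
\sum_{\la:\ |\rho/\la|=2r}V(\la)\,k(\la,\rho)\le C\,g_r\,V(\rho),
$$
where $C$ depends only on $t$.
\end{lemma}

\begin{proof}
The left side is $[\tQ_\rho]\,G_rV$. If $\rho_n>2r$, it equals $g_rV(\rho)$, by \eqref{eq:factor} with $x=(\pm\sqrt{u_1},\dots,\pm\sqrt{u_N})$.

In general, add $L$ columns of length $n$ to $\rho$, with $L$ large and even. In the resulting equality keep only the terms whose diagrams are obtained from some $\la$ by adding the same columns. The omitted terms are nonnegative. In $n$ variables, adding these columns multiplies $P_\la$ by $(x_1\cdots x_n)^L$, so it preserves the structure constants in the basis $P_\la$. It multiplies $b_\la$ by $(T;T)_{n-c_1(\la)}$, which lies between two positive constants.
\end{proof}

\subsection{Removing $\ga$}

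\begin{theorem}\label{thm:gamma}
For all $\be$ and $\ga$ we have $\CC(0,\be,\ga)=\PP_\ga\,\CC(0,\be,0)$.
\end{theorem}

The main work is in the next lemma. Let $\psi\in\CC(0,\be,\ga)$ be even and nonzero, and dilate so that $(1-t^2)\ga=1$. By \eqref{eq:gen},
$$
\Pi(v):=\theta_\om(G(v))=e^{v+o(v)},\qquad v\to\infty .
$$
Take $N=\lfloor\eps u\rfloor$, $n=2N$, and $V=G(u)^N$. Let $\la^0$ be the random diagram with law $V(\la)\psi(\la)/\psi(V)$.

\begin{lemma}\label{lem:rows}
There is $\eps>0$, depending only on $t$, such that for every $d$ the probability that $\la^0_n\le d$ tends to $0$ as $u\to\infty$.
\end{lemma}

\begin{proof}
Let $\eps\le1/10$. We let $u\to\infty$ first, and then $v\to\infty$. Extend $\la^0$ to a Markov chain $\la^0,\la^1,\la^2,\la^3$ with transition probabilities
$$
\frac{k(\la,\la')\,v^{|\la'/\la|/2}\,\psi(\la')}{\Pi(v)\,\psi(\la)} .
$$
The law of $\la^i$ comes from the test vector $V_i=V\,G(v)^i$ in the same way as that of $\la^0$ comes from $V$. The half-size $r_i$ of the $i$th strip has generating function $\Pi(sv)/\Pi(v)$. So the probability that $r_i>2v$ is at most $4^{-v}\Pi(2v)/\Pi(v)$, which tends to $0$.

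\emph{Step 1: each strip meets all of the first $L=\lfloor v/10\rfloor$ columns.} Suppose that the $i$th strip has $r_i\le2v$ and misses one of these columns. Cut it at the first missed column. By Lemma \ref{lem:strip} we may add the right part first, obtaining a diagram $\rho$, and then the left part. The diagram $\rho$ has no more rows than $\la^{i-1}$, and the left part has at most $2L$ boxes. Apply Lemma \ref{lem:inside} to $V_{i-1}$. The probability of the event is at most
$$
\frac{C}{\Pi(v)}\Bigl(\sum_{r\le2v}g_rv^r\Bigr)\Bigl(\sum_{r'\le L}\theta_\om(G_{r'})v^{r'}\Bigr).
$$
As $u\to\infty$, the series $\sum g_rs^r$ tends coefficientwise to
$$
e^{2(1-t^2)\eps s}\Bigl(\frac{1-t^2s/v}{1-s/v}\Bigr)^{2(i-1)}.
$$
So in the limit the first sum is at most $e^{2\eps v}(2v+1)^4$. The second sum is at most $10^L\,\Pi(v/10)\le e^{0.34v}$ for large $v$. Hence the probability tends to $0$.

\emph{Step 2: rearranging the strips.} Let $E$ be the event that $\la^0_n\le d$ and that all three strips have $r_i\le2v$ and meet each of the first $L$ columns. It remains to show that $E$ is unlikely. On $E$, the shape $\la^3/\la^0$ is balanced and has at most $12v$ boxes. It has $h_j\le6$ for all $j$, and $h_j\ge3$ for $j\le L$.

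Let $j_0\le d$ be the number of columns of $\la^0$ of length $n$. Let $j_1$ be the least $j\in(j_0,L)$ with $m_j(\la^0)\ge2$, or $j_1=L$ if there is none. Build $\rho$ from $\la^0$ as follows:
\begin{itemize}
\item raise by one the columns $j_0+1,\dots,j_1$, omitting the last of them if their number is odd;
\item raise by two the columns $j_1+1,\dots,L$.
\end{itemize}
Then $\rho$ is a diagram with at most $n$ rows, and $\rho/\la^0$ is a strip with $m_j\le1$ at its odd cuts. So $k(\la^0,\rho)\ge c^v$. Its half-size $r$ satisfies $v/30\le r\le L$ for large $v$.

The shape $\la^3/\rho$ occupies the same columns as $\la^3/\la^0$. It is balanced, and its cost is at most $\|\la^3/\la^0\|+Cv$. Both parts of Lemma \ref{lem:chain} together give
$$
[\tQ_{\la^3}]\,G(v)^3\tQ_{\la^0}\le C^v\,k(\la^0,\rho)\,v^r\cdot[\tQ_{\la^3}]\,G(v)^{12}\tQ_\rho .
$$
Here and below $C$ depends only on $t$. Multiply by $V(\la^0)\psi(\la^3)$ and sum, first over $\la^3$ and then over $\la^0$. By Lemma \ref{lem:inside},
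$$
\operatorname{Prob}(E)\le C^v\,\Pi(v)^9\sum_{v/30\le r\le L}g_rv^r .
$$
In the limit $u\to\infty$ we have $g_rv^r\le(2\eps v)^r/r!\le(60e\eps)^r$. Also $\Pi(v)\le e^{2v}$ for large $v$. So the limit is at most $(C\eps^{1/30})^v$ when $\eps$ is small. For a suitable $\eps$ this tends to $0$ as $v\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
We must show that $\PP_{-\ga}\psi\ge0$ for $\psi\in\CC(0,\be,\ga)$ with $\ga>0$. First let $\psi$ be even, and keep the notation above. Fix $\mu$ of even size $d$. Put $y=u^{-1/2}$ and $g=\tQ_\mu[-N\xi_y-N\xi_{-y}]$, with the row specializations. As $u\to\infty$,
$$
\psi(gV)/\psi(V)=\psi(g)/\psi(\varnothing)\longrightarrow(\PP_{-2\eps}\psi)(\mu)/\psi(\varnothing).
$$

Expand $gV$ in the basis $\tQ_\la$. If $\la=(\rho,\nu)$, where $\rho$ has $n$ rows and $\rho_n>d$, then by \eqref{eq:factor} the coefficient is $V(\rho)\mathbf 1_{\nu=\mu}\ge0$.

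It remains to bound the terms with $\la_n\le d$. The function $g$ is a combination, with bounded coefficients, of the $\tQ_{\mu'}$ with $|\mu'|\le d$ even. By Lemma \ref{lem:reach} and Theorem \ref{thm:svp}, $\tQ_{\mu'}V\le Cp_2^{|\mu'|/2}V$ coefficientwise. If a diagram has $\la_n\le d$, so does each of its subdiagrams. Hence these terms contribute at most $C\,\psi(V)\operatorname{Prob}(\la_n^0\le d)$ in absolute value. By Lemma \ref{lem:rows}, $\PP_{-2\eps}\psi\ge0$.

Undoing the dilation, we have lowered $\ga$ by a fraction that depends only on $t$. Iterate and pass to the limit. This gives $\PP_{-\ga}\psi\ge0$.

Now let $\psi$ be odd. Add a column parameter $b>\be_1$. The functional $\TT_b^1\psi$ is even. By the even case and Theorem \ref{thm:cluster},
$$
\TT_b^1\psi=\PP_\ga\bigl(\TT_b^0\Phi_0+\TT_b^1\Phi_1\bigr),\qquad\Phi_0,\Phi_1\in\CC(0,\be,0).
$$
By the definition of $\sT_y$, the operator $\PP_\ga$ commutes with $\TT_b^e$ up to a positive scalar. The sum in Theorem \ref{thm:cluster} is direct, so $\psi=c\,\PP_\ga\Phi_1$.
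\end{proof}

\begin{corollary}
The cone $\CC(0,0,\ga)$ is spanned by the two Plancherel functionals $\PP_\ga\mathbf 1_\varnothing$ and $\PP_\ga\mathbf 1_{(1)}$. In particular, both are extreme.
\end{corollary}

\section{Proof of the main theorem}\label{sect:proof}

\subsection{Every marked point occurs}\label{sc:exist}

If there are finitely many clusters, Theorems \ref{thm:cluster} and \ref{thm:gamma} already give all of Theorem \ref{thm:main}. So assume that there are infinitely many.

For $j<N$, let $\psi_j^{(N)}$ be the normalization of $\sA_{j+1}\cdots\sA_N\PP_\ga\mathbf 1_{o_N}$. These functionals have bounded mass. Along a subsequence, $\psi_j^{(N)}\to\psi_j$ for all $j$. The limit $\psi_j$ is normalized, and its parameters are those of $\om$ without the first $j$ clusters.

By \eqref{eq:Te} and \eqref{eq:two}, $(\sA_j\Phi)(g)$ is a finite combination of values and derivatives of series $\Phi(g'\,\Ga(w_1)\Ga(w_2))$, taken at points with $|w_i|\le a^{-1/2}$. Here $a$ is the value of the $j$th cluster. By Lemma \ref{lem:growth}, for $\Phi=\psi_j^{(N)}$ these series converge uniformly in $N$ on a larger polydisc. So $\psi_{j-1}$ is proportional to $\sA_j\psi_j$, and $\psi_0$ has the form \eqref{eq:peel} for every $N$.

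The sums in Theorem \ref{thm:cluster} are direct. Hence almost all extreme components of $\psi_0$ have the prescribed marking. This proves surjectivity. It also shows that whenever the extreme ray over the marked point is unique, the normalized functionals \eqref{eq:formula} converge to its generator.

\subsection{A reduction}

Let $\psi$ be extreme, with a tame marked point. By the definition of $\sT_y$, an operator $\TT_a^e$ commutes up to a positive scalar with each $\NN_{a'}$ that stands to its right in \eqref{eq:peel}. The scalar is $1+O(a')$ as $a'\to0$. So all the factors $\NN$ can be moved to the left.

Let $\NN_\infty$ be their product. It is the shift by a convergent specialization, so it is invertible, and its matrix is nonnegative. The functional $\psi^\flat=\NN_\infty^{-1}\psi$ is a limit of nonnegative functionals. It therefore lies in $\CC(\al^\flat,\be^\flat,\ga)$, and it is extreme because $\psi$ is. The same argument applies to each $\psi_N$. Thus $\psi^\flat$ has the marking of $\psi$ with the factors $\NN$ erased.

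If $\ga>0$, then $\al^\flat$ is finite, so for large $N$ the remainder of $\psi^\flat$ has no parameters $\al_i$. By Theorem \ref{thm:gamma} it has a factor $\PP_\ga$, which can also be moved to the left and removed.

It therefore suffices to prove uniqueness when $\ga=0$, there are no factors $\NN$, and \eqref{eq:sparse} holds. If the sequence $(a_i)$ is finite, the last remainder has mass zero and there is nothing to prove. We assume that it is infinite.

\subsection{Uniqueness}

By \eqref{eq:sparse}, there are a constant $D$ and arbitrarily small $s$ with $\sum_i\min(a_i/s,s/a_i)\le D$. At most $2D$ of the $a_i$ lie in $[s/2,2s]$. So after moving $s$ and doubling $D$ we may assume that no $a_i$ lies in $[s(1-\eta),s/(1-\eta)]$, where $\eta>0$ depends only on $D$.

Let $N$ be the number of clusters with value above $s$. Put $\mathcal M=\sA_1\cdots\sA_N$, so that $\psi=\mathcal M\psi_N$. We claim that
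\begin{equation}\label{eq:doeblin}
\psi(o)\le C\,\mathcal M(o,o_N)\,\psi_N(o_N),
\end{equation}
with $C$ independent of $s$ and $\psi$. This inequality is invariant under dilations, so we may take $s=1$.

Consider the series $\Lambda=\sum_\nu\mathcal M(o,\nu)\tQ_\nu$. Its coefficients are finite, since $\mathcal M$ is finite on a Plancherel functional, and the latter is strictly positive on all diagrams of its parity. The series is obtained from $\tQ_o$ by the maps $g\mapsto g[\xi_y]\Ga(-1/y)$, parity projections, and scalar factors.

The adjoint $p_{2k}^\perp$ of multiplication by $p_{2k}$ is a multiple of $\partial/\partial p_{2k}$. It kills $\tQ_o$, commutes with shifts, and multiplies $\Ga(-1/y)$ by $\xi_{1/y}(p_{2k})$. Hence the functional $\langle\Lambda,\cdot\,\rangle$, whose value at $\nu$ is $b_\nu\mathcal M(o,\nu)$, belongs to $\CC(\om^*)$. Here $\om^*$ consists of the reciprocals of the parameters in the first $N$ clusters.

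Both $\om^*$ and the parameters of $\psi_N$ are at most $1-\eta$, and both masses are at most $CD$. Lemma \ref{lem:growth} applies to both functionals and gives
$$
\psi(o)=\sum_\nu\mathcal M(o,\nu)\psi_N(\nu)\le C\,\mathcal M(o,o_N)\,\psi_N(o_N)\sum_\nu b_\nu^{-1}(1-\eta/2)^{|\nu|}.
$$
The last sum converges, because $b_\nu\ge c^{\sqrt{|\nu|}}$. This proves \eqref{eq:doeblin}.

Let $\chi_N$ be the normalization of $\mathcal M\mathbf 1_{o_N}$. It depends only on the marked point. Take $\psi$ normalized. Since $\mathcal M$ is nonnegative, \eqref{eq:doeblin} gives
$$
\psi\ge\psi_N(o_N)\,\mathcal M\mathbf 1_{o_N}\ge C^{-1}\chi_N .
$$
Let $s\to0$ along a sequence for which $\chi_N$ converges to some $\chi$. This sequence can be chosen independently of $\psi$. Then $\chi$ is a normalized element of $\CC(\om)$, and $\psi\ge C^{-1}\chi$. As $\psi$ is extreme, $\psi=\chi$. So there is only one extreme ray over the marked point. Together with Section \ref{sc:exist}, this proves Theorem \ref{thm:main}. \qed

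\end{document}
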